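\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}^{alg}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Regular Closures of Amenable Group Algebras\\ without Tilings or Epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elek proved that the $*$-regular closure of a complex amenable group algebra
in any sofic representation is isomorphic, as a $*$-ring with rank, to its
closure in the algebra of affiliated operators. We give a short, self-contained
proof of this theorem.

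\noindent
Averaging over the translates of one F{\o}lner set shows that the two ranks
agree on matrices over the group algebra. One row operation and one column
operation then carry this agreement to the regular closures.
\end{abstract}

\section{Introduction}

\subsection{Regular rings and matrix ranks}
Rings, subrings and homomorphisms are unital. A ring with involution is
{\it $*$-regular} if for every element $a$ there is an element $w$ with $awa=a$,
and if $a^*a=0$ holds only for $a=0$. Our rings carry a {\it matrix rank}, a
real function $\rk$ on square matrices of all sizes. We use only three of its
properties.
\begin{itemize}
\item[(R1)] $\rk(LXM)=\rk(X)$ if $L$ and $M$ are invertible.
\item[(R2)] $\rk(X\oplus Y)=\rk(X)+\rk(Y)$.
\item[(R3)] A ring element has rank zero exactly when it is zero.
\end{itemize}

Let $\Gamma$ be a countable group. Write $A\in\Mat_{k\times k}(\C\Gamma)$ as
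$A=\sum_g A(g)g$ with $A(g)\in\Mat_{k\times k}(\C)$. For $V=\Gamma$ the formula
\begin{equation}\label{operator}
(A_V\xi)(y)=\sum_g A(g)\,\xi(yg)\qquad (y\in V)
\end{equation}
defines a bounded operator on $l^2(V,\C^k)$. For $k=1$ these operators generate
the group von Neumann algebra $\cN(\Gamma)$. The operators affiliated with
$\cN(\Gamma)$ form a $*$-regular ring $U(\Gamma)\supseteq\C\Gamma$, on which the
von Neumann trace of the range projection is a matrix rank $\rk_\Gamma$
(see \cite{berberian} and \cite[Chapter 8]{lueckbook}). Explicitly, let
$Q_\Gamma$ be the orthogonal projection onto the closure of the range of
$A_\Gamma$, viewed as a $\Gamma\times\Gamma$ array of $k\times k$ blocks. It
commutes with left translations, and
\begin{equation}\label{vnrank}
\rk_\Gamma(A)=\tr Q_\Gamma(y,y)\qquad\mbox{for every } y\in\Gamma\,.
\end{equation}

\subsection{Sofic representations}
A {\it sofic approximation} of $\Gamma$ consists of nonempty finite sets $V_n$
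and, for each $g\in\Gamma$, a permutation $x\mapsto xg$ of each $V_n$, subject
to two conditions.
\begin{itemize}
\item For all $g,h$, the proportion of $x\in V_n$ with $(xg)h=x(gh)$ tends to $1$.
\item For all $g\neq h$, the proportion of $x\in V_n$ with $xg\neq xh$ tends to $1$.
\end{itemize}
The quotients $\Gamma/N_n$ along a chain of finite index normal subgroups with
trivial intersection are an example. Formula (\ref{operator}) now makes sense
for $V=V_n$ as well.

Fix a nonprincipal ultrafilter $\omega$. Let $\cM$ be the quotient of
$\prod_n\Mat_{V_n\times V_n}(\C)$ by the ideal of sequences $(a_n)$ with
$\lim_\omega\rank(a_n)/|V_n|=0$. This ring is $*$-regular, because matrix algebras
are regular and $\rank(a_n^*a_n)=\rank(a_n)$. It has the matrix rank
$$\rk_\omega(X)=\lim_\omega\frac{\rank(X_n)}{|V_n|}\,,$$
where $(X_n)$ is any sequence representing $X$. The {\it sofic representation}
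$\psi:\C\Gamma\to\cM$ sends $a$ to the class of $(a_{V_n})$ \cite{elekszabo}. It is
multiplicative by the first condition above, and it sends group elements to
unitaries. Hence it is a $*$-homomorphism.

In \cite{elek} the group is finitely generated, and a sofic approximation is a
sequence of labeled graphs in which, for each $r$, the proportion of $r$-balls
that are copies of the Cayley ball tends to $1$. Our definition covers this one.
If $g$ has word length $r$, then walking along a fixed shortest word for $g$ is
injective on the vertices whose $(r+1)$-ball is such a copy. Extend this map to a
permutation in any way. The resulting matrices, acting on row vectors, differ from
those of \cite{elek} in $o(|V_n|)$ rows, so they define the same $\psi$.

\subsection{L\"uck approximation}
The approximation problem asks whether
\begin{equation}\label{appro}
\lim_{n\to\infty}\frac{\rank(A_{V_n})}{|V_n|}=\rk_\Gamma(A)
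\end{equation}
for all $A\in\Mat_{k\times k}(\C\Gamma)$. L\"uck \cite{lueck} proved this for
rational coefficients and chains of finite quotients. For amenable groups and
complex coefficients, Elek \cite{elekappro} proved it using Ornstein--Weiss
quasitilings. Pape \cite{pape} gave a shorter proof of amenable approximation,
which to our knowledge rests on the dimension-flatness of $\cN(\Gamma)$ over
$\C\Gamma$. By a much deeper argument, Jaikin-Zapirain \cite{jaikin} proved
(\ref{appro}) for all sofic groups. We use none of these results.

\subsection{Regular closures}
Every $*$-subring $T$ of a $*$-regular ring $\cR$ is contained in a smallest
$*$-regular subring $R(T,\cR)$, its {\it regular closure}
(\cite{linnellschick}, \cite[Proposition 6.2]{aragoodearl}). Put
$R(\Gamma)=R(\C\Gamma,U(\Gamma))$. Our aim is to prove the main theorem of Elek's
paper \cite{elek}, in its general form for arbitrary sofic representations.
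Finite generation is not needed.

\begin{theorem}[Elek]\label{main}
Let $\psi:\C\Gamma\to\cM$ be a sofic representation of a countable amenable
group $\Gamma$. Then $\psi$ extends to a $*$-isomorphism
$$j:R(\Gamma)\to R(\psi(\C\Gamma),\cM)$$
such that $\rk_\omega(j(X))=\rk_\Gamma(X)$ for every square matrix $X$ over
$R(\Gamma)$.
\end{theorem}

Elek's proof uses iterated quasitilings to embed $\C\Gamma$ in the rank completion
of an ultramatricial algebra, and then maps this completion into both an algebraic
and an analytic ultraproduct construction. That embedding theorem is neither used
nor reproved here.

The shortest earlier route that we know combines (\ref{appro}) with a theorem of
Jaikin-Zapirain \cite[Theorem 6.3]{jaikin}, which says that a regular closure is
determined by the ranks of the matrices over the original ring. He shows that the
map into the closure is a ring epimorphism \cite[Proposition 6.1]{jaikin}, and that
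a rank on the regular target of an epimorphism is determined by its pull-back.
(Li \cite{li} extended the latter to all epimorphisms.) We keep his division of the
problem into two halves, and his device of working in a product of two rings, but
we prove both halves directly.

In Section \ref{closures} we enlarge a {\it set} of allowed matrix entries one
element at a time. A single Schur complement identity then produces sums, products
and generalized inverses, and it replaces the theory of epimorphisms. The identity
is a form of Higman's linearization trick \cite{higman}, and its hypothesis has the
shape of an Isbell zigzag \cite{isbell}. Lemma \ref{inverse} is Zlobec's formula
for the Moore--Penrose inverse \cite{zlobec}. Its use in rank formulas for complex
matrices is known, see Tian \cite{tian}.

In Section \ref{ranks} we prove (\ref{appro}) for amenable groups by comparing a
rank with the trace of a projection on a F{\o}lner set. On the group itself this
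comparison is classical \cite{cheegergromov,dodziukmathai,eckmann,elekzero}. We
apply it on $V_n$ too, and add up the traces over {\it all} translates of the set.
The translates may overlap, so no tiling is required. Nor do we need spectral
measures or a dimension theory of modules.

\section{Balanced sets and regular closures}\label{closures}
Let $\cR_1$ and $\cR_2$ be $*$-regular rings with matrix ranks $\rk_1$ and $\rk_2$.
The product $\cP=\cR_1\times\cR_2$ is $*$-regular. For a square matrix
$X=(X_1,X_2)$ over $\cP$ put
$$\delta(X)=\rk_1(X_1)-\rk_2(X_2)\,.$$
The function $\delta$ satisfies (R1) and (R2). Call a subset $S\subseteq\cP$
{\it balanced} if $\delta(X)=0$ for every square matrix $X$ with entries in $S$.

\begin{lemma}\label{border}
Let $S$ be a balanced set containing $0$. Let $a,d\in S$, and let $u,v\in\cP$
satisfy $ua,av\in S$. Then $S\cup\{d-uav\}$ is balanced.
\end{lemma}
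\begin{proof}
Put $z=d-uav$, and let $X$ be a square matrix, of any size, with entries in
$S\cup\{z\}$. We prove $\delta(X)=0$ by induction on the number of entries of $X$
outside $S$. If there are none, this is the hypothesis. Otherwise, permuting rows
and columns, we may assume that
$X=\left(\begin{smallmatrix} z&B\\ C&D\end{smallmatrix}\right)$ with $z\notin S$.
Then
$$
\begin{pmatrix}1&0&0\\ u&1&0\\ 0&0&I\end{pmatrix}
\begin{pmatrix}a&0&0\\ 0&z&B\\ 0&C&D\end{pmatrix}
\begin{pmatrix}1&v&0\\ 0&1&0\\ 0&0&I\end{pmatrix}
=
\begin{pmatrix}a&av&0\\ ua&d&B\\ 0&C&D\end{pmatrix}.
$$
The matrix on the right has fewer entries outside $S$ than $X$ has, so $\delta$
vanishes on it. By (R1) and (R2), $\delta(a)+\delta(X)=0$. Since $a\in S$, we have
$\delta(a)=0$.
\end{proof}

\begin{lemma}\label{inverse}
Let $s\in\cP$ and $a=s^*ss^*$. There are $u,v\in\cP$ such that $ua=av=s^*$ and
$s(uav)s=s$.
\end{lemma}
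\begin{proof}
If $b^*bc=0$, then $(bc)^*bc=0$ and so $bc=0$. Taking adjoints, $cbb^*=0$ implies
$cb=0$. Choose $w$ with $awa=a$. Cancelling twice in each of the equations
$a(wa-1)=0$ and $(aw-1)a=0$, we get $s^*(wa-1)=0$ and $(aw-1)s^*=0$. Thus $u=s^*w$
and $v=ws^*$ satisfy $ua=av=s^*$. For $t=uav=s^*v$ we have $s^*st=av=s^*$. Hence
$s^*s(ts-1)=0$, and one more cancellation gives $sts=s$.
\end{proof}

Jaikin-Zapirain's uniqueness theorem follows from these two lemmas.

\begin{propo}\label{unique}
Let $\Lambda$ be a ring with involution. Let $\varphi_i:\Lambda\to\cR_i$, $i=1,2$,
be $*$-homomorphisms with $\rk_1(\varphi_1(A))=\rk_2(\varphi_2(A))$ for all square
matrices $A$ over $\Lambda$. Put $R_i=R(\varphi_i(\Lambda),\cR_i)$. Then there is a
$*$-isomorphism $j:R_1\to R_2$ that preserves matrix ranks and satisfies
$j\circ\varphi_1=\varphi_2$.
\end{propo}
\begin{proof}
The set $\{(\varphi_1(\lambda),\varphi_2(\lambda)):\lambda\in\Lambda\}$ is balanced
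and $*$-closed, and it contains $0$ and $1$. A matrix has finitely many entries, so
the union of a chain of balanced sets is balanced. By Zorn's lemma our set lies in
a maximal balanced $*$-closed set $S$. We claim that
\begin{equation}\label{rule}
a,\ d,\ ua,\ av\in S\quad\Longrightarrow\quad d-uav\in S\,.
\end{equation}
Indeed, by Lemma \ref{border} we can adjoin first $z=d-uav$ and then
$z^*=d^*-v^*a^*u^*$ and still have a balanced set. So $z\in S$ by maximality.

With $a=1$, rule (\ref{rule}) says that $d-uv\in S$ for all $d,u,v\in S$. Hence $S$
is a $*$-subring of $\cP$. Given $s\in S$, take $a,u,v$ from Lemma \ref{inverse}
and $d=0$. Then (\ref{rule}) shows that $uav\in S$. Hence $S$ is $*$-regular.

For $(s_1,s_2)\in S$ we have $\rk_1(s_1)=\rk_2(s_2)$, so by (R3), $s_1=0$ if and
only if $s_2=0$. Both coordinate projections are therefore injective on $S$. Their
images are $*$-regular subrings $S_i\supseteq\varphi_i(\Lambda)$, and $S$ is the
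graph of a $*$-isomorphism $j:S_1\to S_2$ with $j\circ\varphi_1=\varphi_2$. It
preserves matrix ranks because $S$ is balanced. Finally, the minimality of regular
closures gives $R_i\subseteq S_i$, and then $R_2\subseteq j(R_1)$ and
$R_1\subseteq j^{-1}(R_2)$. Thus $j(R_1)=R_2$.
\end{proof}

\section{The rank on amenable group algebras}\label{ranks}
Fix a sofic approximation $(V_n)$ of $\Gamma$ and a matrix
$A\in\Mat_{k\times k}(\C\Gamma)$. Let $E=E^{-1}$ be a finite subset of $\Gamma$
containing $1$ and all $g$ with $A(g)\neq0$. For a nonempty finite set
$F\subseteq\Gamma$ put
$$\partial F=\{f\in F: fE\not\subseteq F\}\,,\qquad
r_F=\rank\big(A(f^{-1}f')\big)_{f,f'\in F}\,.$$
If $\Gamma$ is amenable, then by F{\o}lner's criterion $|\partial F|/|F|$ can be
made arbitrarily small.

Let $V$ be either $\Gamma$ or one of the $V_n$. Let $Q_V$ be the orthogonal
projection onto the closure of the range of $A_V$. For $x\in V$ put
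$$m_V(x)=\frac1{|F|}\sum_{f\in F}\tr Q_V(xf,xf)\ \in[0,k]\,.$$
Call $x$ {\it good} if $h\mapsto xh$ is injective on $FE$ and $(xf)g=x(fg)$ for all
$f\in F$ and $g\in E$. Every point of $\Gamma$ is good. For fixed $F$, the
proportion $\beta_n$ of points of $V_n$ that are not good tends to $0$.

\begin{lemma}\label{window}
If $x\in V$ is good, then
$$\left|m_V(x)-\frac{r_F}{|F|}\right|\leq k\,\frac{|\partial F|}{|F|}\,.$$
\end{lemma}
\begin{proof}
Write $T=A_V$. Let $p$ and $p_0$ be the orthogonal projections onto the functions
supported on $xF$ and on $x(F\setminus\partial F)$, respectively. Then $p-p_0$ has
rank $b=k|\partial F|$.

The block $T(y,y')$ is the sum of the $A(g)$ with $g\in E$ and $yg=y'$. As $x$ is
good, $T(xf,xf')=A(f^{-1}f')$ for $f,f'\in F$. Hence $\rank(pTp)=r_F$. For
$f\in F\setminus\partial F$ and $g\in E$, the image and the preimage of $xf$ under
the permutation $y\mapsto yg$ are $x(fg)$ and $x(fg^{-1})$, and both lie in $xF$.
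Therefore
$$p_0T=p_0(pTp)\qquad\mbox{and}\qquad Tp_0=(pTp)p_0\,.$$

The operator $H=pQ_Vp$ has finite rank, satisfies $0\leq H\leq1$, and has trace
$|F|\,m_V(x)$. The range of $Tp_0$ lies in the ranges of both $p$ and $Q_V$, so $H$
is the identity on it. Thus
$$\tr H\geq\rank(Tp_0)=\rank\big((pTp)p_0\big)\geq r_F-b\,.$$
The range of $pT$ is finite dimensional, hence closed, so it contains the range of
$pQ_V$. Thus
$$\tr H\leq\rank(H)\leq\rank(pT)\leq\rank(p_0T)+b\leq r_F+b\,.$$
Dividing by $|F|$ gives the lemma.
\end{proof}

\begin{propo}\label{approx}
If $\Gamma$ is amenable, then
$\lim_{n\to\infty}\rank(A_{V_n})/|V_n|=\rk_\Gamma(A)$.
\end{propo}
\begin{proof}
By (\ref{vnrank}), $m_\Gamma$ is constant with value $\rk_\Gamma(A)$. Applying
Lemma \ref{window} to both $\Gamma$ and $V_n$, we get
$|m_{V_n}(x)-\rk_\Gamma(A)|\leq 2k|\partial F|/|F|$ for every good $x\in V_n$. At the
other points this difference is at most $k$. Each map $x\mapsto xf$ permutes $V_n$,
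so
$$\sum_{x\in V_n}m_{V_n}(x)=\tr Q_{V_n}=\rank(A_{V_n})\,.$$
Averaging over $x\in V_n$ therefore yields
$$\left|\frac{\rank(A_{V_n})}{|V_n|}-\rk_\Gamma(A)\right|
\leq 2k\,\frac{|\partial F|}{|F|}+k\beta_n\,.$$
Let $n\to\infty$, and then let $|\partial F|/|F|\to0$.
\end{proof}

\section{The proof of the main theorem}
Let $A$ be a square matrix over $\C\Gamma$. The sequence $(A_{V_n})$ represents
$\psi(A)$, so Proposition \ref{approx} gives $\rk_\omega(\psi(A))=\rk_\Gamma(A)$.
We can therefore apply Proposition \ref{unique} with $\Lambda=\C\Gamma$, taking for
$\varphi_1$ the inclusion $\C\Gamma\to U(\Gamma)$ and for $\varphi_2$ the map
$\psi:\C\Gamma\to\cM$. We obtain a $*$-isomorphism
$j:R(\Gamma)\to R(\psi(\C\Gamma),\cM)$ that extends $\psi$ and preserves all matrix
ranks. This is Theorem \ref{main}. \qed

\end{document}
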